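# Absence of U(1) axial symmetry restoration in the two-flavor linear sigma model at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We investigate the $U(2)_L\times U(2)_R$ linear sigma model at finite temperature, regularized on a lattice and treated without expansion or truncation. For the physical signs of the quartic couplings and any anomaly strength $c>0$, we prove that the $a_0$ and pion correlators obey $0\le G_{a_0}(x)\le q^{|x|+1}G_\pi(x)$. The constant $q<1$ is explicit and independent of the volume and of the temporal extent of the lattice. The axial partners are therefore split in both phases and at the chiral transition itself.

Every channel that is odd in the $\eta$ and $a_0$ fields has a mass gap, which excludes $U(2)\times U(2)$ critical behavior at nonzero anomaly. The topological susceptibility is bounded above and below by multiples of the quark mass times the condensate. The correlator bound is saturated in a free-field limit, and the sign condition on the couplings cannot be relaxed.

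## I. Introduction

The critical behavior of two-flavor QCD depends on the strength of the axial anomaly at the chiral transition [1]. If the $\eta$ and $a_0$ mesons stay massive there, only $\sigma$ and the pions can become critical, and a continuous transition should belong to the $O(4)$ class. Otherwise the larger group $U(2)_L\times U(2)_R$ is relevant. A recent review [2] states the $O(4)$ scenario in just this conditional form.

Within the linear sigma model the condition has been examined by approximate methods. Röder, Ruppert and Rischke [3] used the Hartree–Fock approximation. Michalski [4] added two-loop sunset graphs. For parameters fitted to the meson spectrum he found a second-order transition, above which the chiral partners are degenerate and the axial partners are not. Full degeneracy appeared only when the anomaly parameter $c$ was made to drop with temperature.

Renormalization group studies show that the infrared behavior at small $c$ is delicate. High-order perturbation theory suggests a stable $U(2)\times U(2)$ fixed point at $c=0$ [5]. A truncated functional flow found the $O(4)$ fixed point to be stable only at infinite $c$ [6]. A one-loop analysis that takes $\eta$ and $a_0$ to be massive found flows to the $O(4)$ fixed point, with anomalously slow decoupling [7]. The anomaly might also be very weak at the transition [8]. It is expected to be relevant because it is a mass term [9]. We know of no proof that its effect survives critical fluctuations, and Sec. III D shows that a bare mass splitting alone does not guarantee a gap.

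Here we prove that the pattern of symmetry restoration found in Ref. [4] is exact. It holds for arbitrarily strong coupling and arbitrarily weak anomaly. For example, in the chiral limit on an isotropic lattice of spacing $a$, with bare mass $m^2\le c$, the screening masses satisfy

$$
M_{a_0}-M_\pi\;\ge\;\frac1a\ln\left(1+\frac{2ca^2}{8+\sqrt{101\lambda}}\right),\qquad \lambda=\lambda_1+\frac{\lambda_2}{2},
\tag{1}
$$

at every temperature and for every $\lambda_2\ge0$.

Our results resemble the QCD inequalities of Weingarten [10] and of Vafa and Witten [11], but they give a strict and explicit splitting. The proof uses the first Griffiths inequality [12]. The idea of obtaining decay from positivity and local Ward identities is due to Driessler, Landau and Perez and to Aizenman and Simon [13]. For $\lambda_2=0$ one could also compare the two correlators through the random-walk representation [14]. Transverse decay in $O(N)$ models in a linear external field was proved in Ref. [15].

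These works do not cover the $\lambda_2$ vertex, which mixes the two chiral multiplets. We use the facts that this vertex is ferromagnetic in a suitable basis and that it drops out of two equations of motion.

Section II introduces the model and derives the basic inequality. Section III contains the results with constant, vanishing and temperature-dependent anomaly. We conclude in Sec. IV. Three technical proofs are given in the Appendix.

## II. The $U(2)_L\times U(2)_R$ linear sigma model

### A. Classical action

With $\Phi=\frac12[\sigma+i\eta+(\vec a_0+i\vec\pi)\cdot\vec\tau]$, the potential of Ref. [4] is

$$
V=m^2\,\mathrm{Tr}\,\Phi^\dagger\Phi+\lambda_1(\mathrm{Tr}\,\Phi^\dagger\Phi)^2+\lambda_2\,\mathrm{Tr}(\Phi^\dagger\Phi)^2-c(\det\Phi+\det\Phi^\dagger)-h\sigma .
$$

We introduce two four-vectors, with components labeled $i=0,\dots,3$, and two invariants:

$$
A=(\sigma,\vec\pi),\qquad B=(\eta,-\vec a_0),\qquad R^2=A^2+B^2,\qquad Y=A\cdot B .
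$$

Then $\mathrm{Tr}\,\Phi^\dagger\Phi=R^2/2$ and $\det\Phi=\frac14(A+iB)\cdot(A+iB)$. The identity $\mathrm{Tr}(\Phi^\dagger\Phi)^2=(\mathrm{Tr}\,\Phi^\dagger\Phi)^2-2|\det\Phi|^2$ gives

$$
V=\frac{m^2-c}{2}A^2+\frac{m^2+c}{2}B^2+\frac\lambda4R^4+\frac{\lambda_2}{2}\left(A^2B^2-Y^2\right)-h\sigma .
\tag{2}
$$

Unless stated otherwise we assume

$$
\lambda>0,\qquad\lambda_2\ge0,\qquad c\ge0,\qquad h\ge0,
\tag{3}
$$

with $m^2$ arbitrary. At tree level $M_\sigma^2-M_\pi^2=2\lambda\phi_0^2$ and $M_{a_0}^2-M_\eta^2=\lambda_2\phi_0^2$, where $\phi_0=\langle\sigma\rangle$. The signs in (3) are thus the physical ones. All parameter sets of Ref. [4] satisfy them.

The field $\psi=(A,B)\in\mathbb R^8$ lives on a periodic lattice $\Lambda$ with $N_t\times L^3$ sites, all periods being at least three. Expectation values are taken with the weight $e^{-S}$, where

$$
S=\frac12\sum_{\langle yz\rangle}J_{yz}|\psi_y-\psi_z|^2+\sum_yV(\psi_y),\qquad D\equiv\sum_zJ_{yz}.
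$$

The nearest-neighbor couplings $J_{yz}>0$ depend only on the direction of the bond. On an isotropic lattice of unit spacing $J=1$, $D=8$ and $T=1/N_t$. A different temporal spacing, which lets $T$ vary continuously, gives the same form after the fields are rescaled. All proofs also apply to the static three-dimensional theory. We write $|x|$ for the number of lattice steps from $0$ to $x$.

### B. Breaking the symmetry

The chiral group acts as $O(4)$ on $A$ and $B$ simultaneously and is broken by $h$. The axial $U(1)$ rotates $A$ into $B$ and is broken by $c$ and $h$. The reflection $B\to-B$ is a symmetry for all $c$ and $h$.

We use the correlators

$$
G_\sigma(x)=\langle A^0_xA^0_0\rangle,\quad G_\pi(x)=\langle A^1_xA^1_0\rangle,\quad G_\eta(x)=\langle B^0_xB^0_0\rangle,\quad G_{a_0}(x)=\langle B^1_xB^1_0\rangle
$$

and the susceptibilities $\chi_*=\sum_xG_*(x)$. Note that $G_\sigma$ includes its disconnected part. The chiral Ward identity is $\phi_0=h\chi_\pi$. At $h=0$ chiral symmetry gives $G_\sigma=G_\pi$ and $G_\eta=G_{a_0}$ in finite volume.

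A vacuum angle $\theta$ in the determinant can be rotated into the source, which becomes $-h[\sigma\cos(\theta/2)+\eta\sin(\theta/2)]$. The second derivative of the free energy density at $\theta=0$ is therefore

$$
\chi_{\rm top}=\tfrac14\left(h\phi_0-h^2\chi_\eta\right)=\tfrac14h^2(\chi_\pi-\chi_\eta).
\tag{4}
$$

### C. Positivity

In what follows, a *monomial* is a product of variables $A^i_y$ and $B^i_y$, and the *moduli* are their absolute values. By Eq. (2), $-S$ is a function of the moduli plus a sum of terms $X$ of four types:

$$
J_{yz}A^i_yA^i_z,\qquad J_{yz}B^i_yB^i_z,\qquad \lambda_2A^i_yB^i_yA^j_yB^j_y\ \ (i<j),\qquad hA^0_y .
\tag{5}
$$

All their coefficients are nonnegative.

**Lemma 1.** *Let $P$ be a monomial and $w\ge0$ a polynomially bounded function of the moduli. Then $\langle wP\rangle\ge0$. For each term $X$ in (5),*

$$
\langle XP\rangle\le\langle(|X|+1)P\rangle .
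\tag{6}
$$

*Proof.* Fix the moduli and sum over the signs of all variables. Write $e^X=\cosh|X|+s_X\sinh|X|$, where $s_X$ is a product of signs, and expand. Every product of signs sums either to zero or to a positive number. This proves the first claim.

Next omit the factor $e^X$ from the weight, and let $\Sigma_0$ and $\Sigma_1$ be the sign sums of $P$ and of $s_XP$. Both are nonnegative by the same argument. With the factor restored, the sign sums of $P$ and $XP$ are

$$
\Sigma_0\cosh|X|+\Sigma_1\sinh|X|\qquad\text{and}\qquad|X|\left(\Sigma_0\sinh|X|+\Sigma_1\cosh|X|\right).
$$

The second is at most $|X|\coth|X|$ times the first, and $t\coth t\le t+1$. ∎

### D. Equations of motion

We first need to control the field amplitude in the presence of operator insertions. The function

$$
\Gamma(u)=\lambda u^2+(m^2-c)u-h\sqrt u
$$

is convex for $u\ge0$, vanishes at zero and tends to infinity. Hence $\Gamma(u_*)=101$ has a unique positive solution $u_*$, and $\kappa\equiv\Gamma'(u_*)>0$. Let $(\Delta u)_z=\sum_{z'}J_{zz'}(u_{z'}-u_z)$. The operator $\mathcal R=(\kappa-\frac12\Delta)^{-1}$ has a nonnegative symmetric kernel with row sums $1/\kappa$.

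**Lemma 2.** *Let $P$ be a monomial of degree $n_z$ at the site $z$. Then*

$$
\langle R_z^2P\rangle\le\left(u_*+[\mathcal R(n-4)_+]_z\right)\langle P\rangle .
\tag{7}
$$

The proof is in Appendix 1. Taking $P=1$ gives $\langle R^2\rangle\le u_*$. Iteration gives $\langle R^{2k+2}\rangle\le(u_*+2k/\kappa)\langle R^{2k}\rangle$, so all moments are bounded uniformly in $\Lambda$.

The constants in our results are

$$
W=D+m^2-c+\lambda u_*,\qquad q=\frac{W}{W+2c},\qquad\mu=\ln\left(1+\frac{2c}{W}\right).
\tag{8}
$$

The equation for $u_*$ shows that $W-D=(101+h\sqrt{u_*})/u_*>0$. Thus $q=e^{-\mu}<1$ whenever $c>0$. For $h=0$,

$$
W=D+\tfrac12\left[m^2-c+\sqrt{(m^2-c)^2+404\lambda}\right],
\tag{9}
$$

which is at most $D+\sqrt{101\lambda}$ if $m^2\le c$. None of these constants depends on $L$, $N_t$ or $\lambda_2$.

Now consider the local shears $B_y\to B_y+\epsilon A_y$ and $A_y\to A_y+\epsilon B_y$. Both have unit Jacobian, and both leave $A^2B^2-Y^2$ unchanged. The coupling $\lambda_2$ therefore drops out of the corresponding derivatives:

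$$
\begin{aligned}
A_y\cdot\partial_{B_y}S&=(D+m^2+c+\lambda R_y^2)\,Y_y-\sum_zJ_{yz}\,A_y\cdot B_z,\\
B_y\cdot\partial_{A_y}S&=(D+m^2-c+\lambda R_y^2)\,Y_y-\sum_zJ_{yz}\,A_z\cdot B_y-h\eta_y .
\end{aligned}
$$

For a monomial $F$ define

$$
\begin{gathered}
K(y,z)=J_{yz}\langle A_y\cdot B_z\,F\rangle,\qquad k_y=\langle Y_yF\rangle,\\
\alpha_y=\langle A_y\cdot\partial_{B_y}F\rangle,\qquad\beta_y=\langle B_y\cdot\partial_{A_y}F\rangle+h\langle\eta_yF\rangle .
\end{gathered}
$$

All four quantities are nonnegative by Lemma 1. Put $w_y=\langle(D+m^2-c+\lambda R_y^2)Y_yF\rangle$. Integration by parts gives the exact equations

$$
\beta_y+\sum_zK(z,y)=w_y,\qquad\alpha_y+\sum_zK(y,z)=w_y+2c\,k_y .
\tag{10}
$$

They describe a nonnegative flow $K$ along the bonds. The anomaly makes the outflow at each site exceed the inflow.

Let $n^F_z$ be the degree of $F$ at $z$, and set

$$
v=\mathcal R(n^F-2)_+,\qquad W_y=W+\lambda v_y,\qquad q_y=\frac{W_y}{W_y+2c}.
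$$

If $F$ has degree at most two, then $v=0$ and $q_y=q$.

**Lemma 3.** *Let $f\ge0$ satisfy $f(z)\ge q_yf(y)$ for all neighbors $y,z$. Then*

$$
\sum_yf(y)\,\beta_y\le\sum_yq_yf(y)\,\alpha_y .
\tag{11}
$$

*Proof.* Applying Lemma 2 to each monomial $A^i_yB^i_yF$ gives $w_y\le W_yk_y$. Hence $w_y\le q_y(w_y+2ck_y)$, and Eq. (10) implies

$$
\beta_y+\sum_zK(z,y)\le q_y\Big[\alpha_y+\sum_zK(y,z)\Big].
$$

Multiply by $f(y)$ and sum over $y$. The flow terms give $\sum_{y,z}f(z)K(y,z)$ on the left and $\sum_{y,z}q_yf(y)K(y,z)$ on the right. The former is at least as large as the latter, so both can be dropped. ∎

## III. Results

### A. Model with axial $U(1)$ anomaly

**Theorem 1.** *Assume (3). In every finite volume and for all $x$,*

$$
0\le G_{a_0}(x)\le q^{|x|+1}G_\pi(x),\qquad 0\le G_\eta(x)\le q^{|x|+1}G_\sigma(x).
\tag{12}
$$

*Moreover,*

$$
\chi_{a_0}\le q\,\chi_\pi,\qquad\chi_\eta\le q\,\chi_\pi .
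\tag{13}
$$

*Proof.* Positivity is Lemma 1. Take $F=A^i_xB^i_0$ and $f(y)=q^{-|y|}$ in Lemma 3. Then $\alpha_y=\delta_{y0}\langle A^i_xA^i_0\rangle$ and $\beta_y\ge\delta_{yx}\langle B^i_xB^i_0\rangle$, so

$$
q^{-|x|}\langle B^i_xB^i_0\rangle\le q\,\langle A^i_xA^i_0\rangle .
$$

This is Eq. (12). Summing over $x$ gives the first bound in (13), and also the second if $h=0$.

For $h>0$ take $F=B^0_0$ and $f=1$. Now $\alpha_y=\delta_{y0}\phi_0$ and $\beta_y=hG_\eta(y)$. Therefore $h\chi_\eta\le q\phi_0=qh\chi_\pi$. ∎

The pointwise bounds pass to every infinite-volume limit of the periodic expectation values, also when it is followed by $h\downarrow0$. Such limits exist along subsequences because the moments are bounded. In any of them, define the screening masses along a spatial unit vector $e$ by

$$
M_*=\liminf_{n\to\infty}\left[-\frac1n\ln G_*(ne)\right].
$$

We have $G_\sigma,G_\pi\le u_*$ and $\sum_xq^{|x|}\le[(1+q)/(1-q)]^4=(1+W/c)^4$. Together with Eq. (4), Theorem 1 gives the following.

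**Corollary.** *For every $c>0$,*

$$
M_{a_0}\ge M_\pi+\mu,\qquad M_\eta\ge\mu .
\tag{14}
$$

*In every finite volume,*

$$
\chi_{a_0},\ \chi_\eta\le C_0\equiv u_*(1+W/c)^4,
\tag{15}
$$

$$
\frac{2c}{W+2c}\,\frac{h\phi_0}{4}\le\chi_{\rm top}\le\frac{h\phi_0}{4},\qquad \chi_{\rm top}\ge\frac{h\phi_0}{4}-\frac{C_0h^2}{4}.
\tag{16}
$$

Equations (9) and (14) yield Eq. (1).

At a continuous chiral transition $\chi_\pi$ diverges, while $\chi_\eta$ and $\chi_{a_0}$ remain bounded. The usual measure of axial symmetry breaking, $\chi_\pi-\chi_{a_0}$, therefore diverges there. At no temperature is it smaller than $(1-q)\chi_\pi$.

The last bound in (16) gives the Leutwyler–Smilga relation [16], $\chi_{\rm top}/(h\phi_0)\to1/4$, whenever $\phi_0/h\to\infty$ in the chiral limit. This covers the whole broken phase.

The gap is not restricted to the elementary fields.

**Theorem 2.** *Assume (3) and $c>0$.*

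*(a) Let $P$ and $Q$ be monomials that are odd under $B\to-B$ and whose supports are a distance $r\ge1$ apart. Then*

$$
0\le\langle PQ\rangle\le Ce^{-\mu r},
$$

*where $C$ depends only on the couplings and on the degrees of $P$ and $Q$.*

*(b) If a source $-\varepsilon B^i$ with $\varepsilon\ge0$ is added to $V$, then $0\le\langle B^i\rangle\le C_0\,\varepsilon$ in every volume. Here $C_0$ is evaluated with $h+\varepsilon$ in place of $h$.*

The proof is in Appendix 2. Part (b) shows that neither $\eta$ nor $a_0$ condenses spontaneously. Part (a) shows that no local polynomial that is odd in these fields can become critical.

A transition at which all eight fields are critical is thus impossible for $c>0$. Only $(\sigma,\vec\pi)$ can be critical, which is the condition required by the $O(4)$ scenario. In the limit $c\to\infty$ at fixed $m^2-c$, $W$ stays fixed and $q\to0$. The $\eta$ and $a_0$ correlators then vanish, as expected for the reduction to the $O(4)$ model.

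### B. Model without axial $U(1)$ anomaly

The conclusions are lost at $c=0$, as the standard global Ward identities show. The generator $\mathcal D=\sum_y(A_y\cdot\partial_{B_y}-B_y\cdot\partial_{A_y})$ satisfies

$$
\langle\mathcal DF\rangle=\langle F\,\mathcal DS\rangle,\qquad\mathcal DS=\sum_y(2cY_y+h\eta_y).
$$

For $c=0$, the choice $F=\eta_0$ gives $\phi_0=h\chi_\eta$, so $\chi_\eta=\chi_\pi$ for all $h>0$. For $c=h=0$ the symmetry gives $G_{a_0}=G_\pi$. The $\eta$–$\pi$ splitting that Refs. [3,4] find without anomaly is therefore absent from the exact susceptibilities.

For general $c$, the choices $F=\sum_y\eta_y$ and $F=\mathcal DS$ and the Cauchy–Schwarz inequality give

$$
\chi_\eta\ge\frac{\phi_0^2}{h\phi_0+2c\langle A^2-B^2\rangle}\ge\frac{\phi_0^2}{h\phi_0+2cu_*}.
$$

In the broken phase no bound of the type (15) can hold uniformly as $c\to0$.

### C. Temperature-dependent $U(1)_A$ anomaly

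The theorems hold at each temperature separately, so they allow any function $c(T)\ge0$. With Sec. III B we obtain a necessary and sufficient condition: *at $h=0$, the pion and $a_0$ correlators coincide at the temperature $T$ if and only if $c(T)=0$.* Quantitatively, Eq. (13) bounds the anomaly by the observed splitting:

$$
c(T)\le\frac W2\left(\frac{\chi_\pi}{\chi_{a_0}}-1\right).
$$

The Fermi function chosen for $c(T)$ in Ref. [4] never vanishes, so the full restoration reported there can only be approximate. Exact degeneracy of these susceptibilities, as proposed for QCD in Ref. [17], requires $c(T)=0$ in the model (2).

One further consequence depends on the scaling hypothesis, which we do not prove. Suppose the model has a critical point at $c=0$, at which $\det\Phi$ has scaling dimension $\Delta_{\det}$. If $\Delta_{\det}<3$, scaling predicts $M_\eta\propto c^{1/(3-\Delta_{\det})}$ near this point. If the operator is irrelevant, it predicts a nearby line with $M_\eta=0$. Since $M_\eta\ge\mu\simeq2c/W$, we must have $\Delta_{\det}\le2$. This bound does not involve the cutoff, and it sharpens the expectation of Ref. [9] that the operator is relevant.

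### D. Range of validity

*Saturation.* Let $\lambda_2=h=0$, $\lambda\to0$ and $m^2>c$. Then $W\to D+m^2-c$. The correlators $G_\pi$ and $G_{a_0}$ become sums over the same walks from $0$ to $x$. A walk of $n$ steps carries the factor $W^{-n-1}$ in the first and $(W+2c)^{-n-1}$ in the second.

For $m^2\to\infty$ at fixed $c/m^2$ the shortest walks dominate, and $G_{a_0}/G_\pi\to q^{|x|+1}$. Hence neither the prefactor nor the power of $q$ in Eq. (12) can be improved in general. In the massive free theory $M_{a_0}-M_\pi$ is linear in small $c$, so the order in $c$ of the first bound in (14) is also optimal.

*Sign of $\lambda_2$.* The potential remains stable for $-2\lambda<\lambda_2<0$. Appendix 3 shows that for every such $\lambda_2$ and every $c$, the field $B$ has long-range order once $m^2$ is sufficiently negative. The condition $\lambda_2\ge0$ is therefore necessary for a gap at all $m^2$.

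*Anomalous quartic couplings.* The most general chirally symmetric, parity-even quartic potential [7,8] is obtained by replacing $\lambda R^4$ in Eq. (2) with

$$
\lambda_AA^4+2\lambda_{AB}A^2B^2+\lambda_BB^4 .
$$

Let these three couplings be positive, and put

$$
\lambda_-=\min(\lambda_A,\lambda_{AB},\lambda_B),\qquad\lambda_+=\max(\lambda_A,\lambda_{AB}),\qquad\delta=\max(0,\ \lambda_A-\lambda_{AB},\ \lambda_{AB}-\lambda_B).
$$

The new terms depend only on the moduli, so Lemma 1 is unchanged. Lemma 2 holds with $\lambda_-$ in place of $\lambda$, which defines $u_*$.

For $F$ of degree at most two, the inflow in Eq. (10) is at most $W'k_y$, where $W'=D+m^2-c+\lambda_+u_*$. The outflow exceeds it by

$$
\big\langle[2c+(\lambda_{AB}-\lambda_A)A_y^2+(\lambda_B-\lambda_{AB})B_y^2]\,Y_yF\big\rangle\ge(2c-\delta u_*)\,k_y .
$$

Theorem 1 thus holds with $q=W'/(W'+2c-\delta u_*)$ whenever $2c>\delta u_*$. If $\lambda_A\le\lambda_{AB}\le\lambda_B$, it holds for every $c>0$.

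## IV. Conclusions and outlook

In the lattice-regularized two-flavor linear sigma model with the physical signs of the couplings, any nonzero anomaly keeps $\eta$ and $a_0$ massive and keeps $a_0$ heavier than the pion. Chiral symmetry restoration is then never accompanied by exact axial restoration. This replaces the two-loop evidence of Ref. [4] by an exact statement for all couplings satisfying (3). It also establishes, within the model, the mass gap that is assumed in deriving $O(4)$ behavior [2,7].

The result has three limitations.

1. We have not proved that the transition is continuous. For small $c$ it may be of first order, and our bounds apply in either case.
2. The constants depend on the cutoff. Equation (1) is far smaller than the physical splitting, and it vanishes as $a\to0$ at fixed $c$.
3. The theorems concern the effective model. Whether QCD produces $c(T_c)>0$ is a separate question.

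A bound that survives the three-dimensional continuum limit would follow from showing that the flow in Eq. (10) is diffusive at short distances. For three flavors, or with quark fields, the positivity argument of Lemma 1 does not carry over and would have to be replaced.

## Appendix: Details of the proofs

### 1. Proof of Lemma 2

By Lemma 1, summing $Pe^{-S}$ over signs gives a nonnegative measure on the moduli. If $\langle P\rangle=0$, this measure vanishes and there is nothing to prove. Otherwise $E[w]=\langle wP\rangle/\langle P\rangle$ is a probability average on functions of the moduli. Put $u_z=E[R_z^2]$.

Integrating the divergence $\partial_{\psi_z}\!\cdot(\psi_zPe^{-S})$ gives

$$
\begin{aligned}
(8+n_z)\langle P\rangle=\Big\langle P\Big[&(D+m^2)R_z^2-c(A_z^2-B_z^2)+\lambda R_z^4\\
&+2\lambda_2(A_z^2B_z^2-Y_z^2)-h\sigma_z-\sum_{z'}J_{zz'}\,\psi_z\cdot\psi_{z'}\Big]\Big\rangle .
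\end{aligned}
\tag{A1}
$$

The terms in the second line depend on signs. We estimate them with Eq. (6), after dividing by $\langle P\rangle$.

*Bonds.* There are at most eight bonds, each with eight components. Also $\sum_\gamma|\psi^\gamma_z\psi^\gamma_{z'}|\le\frac12(R_z^2+R_{z'}^2)$. The bond term is therefore at least $-\frac12\sum_{z'}J_{zz'}(u_z+u_{z'})-64$.

*Source.* This term is at least $-hE[R_z]-1\ge-h\sqrt{u_z}-1$.

*Quartic vertex.* With $X_{ij}=\lambda_2A^iB^iA^jB^j$,

$$
2\lambda_2(A^2B^2-Y^2)=\sum_{i<j}\left\{2\lambda_2\left[(A^iB^j)^2+(A^jB^i)^2\right]-4X_{ij}\right\}.
$$

The first term in the braces is at least $4|X_{ij}|$. By Eq. (6), each of the six pairs contributes at least $-4$, for a total of $-24$.

In the first line of (A1) we use $-c(A^2-B^2)\ge-cR^2$ and $E[R_z^4]\ge u_z^2$. Collecting the constants, $8+64+1+24=97$, we find

$$
\Gamma(u_z)-\tfrac12(\Delta u)_z\le97+n_z\le101+(n_z-4)_+ .
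\tag{A2}
$$

Convexity gives $\Gamma(u_z)\ge101+\kappa(u_z-u_*)$. Hence $(\kappa-\frac12\Delta)(u-u_*)\le(n-4)_+$. Applying the positive kernel $\mathcal R$ proves Eq. (7). ∎

### 2. Proof of Theorem 2

(a) We use induction on the odd number $b$ of factors of $B$ in $P$. Replace one factor $B^i_s$ of $P$ by $A^i_s$, call the result $P'$, and take $F=P'Q$.

Define $f(z)$ as the maximum of $\prod_{j<\ell}q_{y_j}$ over all lattice paths $y_0,\dots,y_\ell=z$ that start in the support of $P$. The path with $\ell=0$ is allowed. Then $f\le1$ everywhere, $f=1$ on the support of $P$, and $f(z)\ge q_yf(y)$ for neighbors.

Since $q_y\le1$, the maximum is attained on a self-avoiding path. Furthermore $q_y\le q\,e^{\lambda v_y/W}$ and $\sum_yv_y\le\deg F/\kappa$. On the support of $Q$ we therefore have

$$
f\le q^r\exp\left(\frac{\lambda\deg F}{\kappa W}\right).
\tag{A3}
$$

Now apply Lemma 3. Its left side is at least $\langle PQ\rangle$, because $B_s\cdot\partial_{A_s}F$ contains $PQ$ and all other terms have nonnegative expectation. Its right side has two parts.

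- The derivatives acting on $Q$ give at most $\deg Q$ moments of degree $\deg F$. They are uniformly bounded and are multiplied by the factor (A3).
- The derivatives acting on $P'$ give at most $\deg P$ terms $\langle P''Q\rangle$. Each $P''$ has the same support and degree as $P$, but only $b-2$ factors of $B$.

The second part is absent for $b=1$ and is bounded by the induction hypothesis otherwise.

(b) The source adds the term $\varepsilon B^i_y$ to the list (5), so Lemma 1 still holds. In Eq. (A2), $h$ becomes $h+\varepsilon$ and $97$ becomes $98$. Hence $\langle R_z^2P\rangle\le u_*\langle P\rangle$ still holds for monomials of degree at most three.

For $F$ of degree one, Lemma 3 therefore holds with $q_y=q$ and with $\varepsilon\langle A^i_yF\rangle$ added to $\alpha_y$. Taking $F=A^i_0$ and $f(y)=q^{|y|}$ gives

$$
\langle B^i_0\rangle\le\varepsilon\sum_yq^{|y|+1}\langle A^i_yA^i_0\rangle\le C_0\,\varepsilon .
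$$

∎

### 3. Long-range order for negative $\lambda_2$

Let $h=0$ and $-2\lambda<\lambda_2<0$, and take all periods even. Put $V_t=V+\frac t2B^2$ for $t\in[0,1]$, and let $p(t)=|\Lambda|^{-1}\ln Z_t$ be the corresponding pressure.

As $m^2\to-\infty$, the minima of $V_t$ have $Y=0$, and both $A^2$ and $B^2$ equal $|m^2|/(2\lambda+\lambda_2)+O(1)$. Uniformly in $\Lambda$,

$$
p(t)=-\min V_t+O(\ln|m^2|).
$$

The upper bound follows by dropping the gradient term. The lower bound follows by confining every $\psi_y$ to one ball of radius $|m^2|^{-1/2}$ around a minimum.

Convexity of $p$ gives $\frac12\langle B^2\rangle=-p'(0)\ge p(0)-p(1)$. The difference $\min V_1-\min V_0$ is at least $\frac12B^2$ evaluated at a minimum of $V_1$, and so grows linearly in $|m^2|$. Therefore $\langle B^2\rangle\to\infty$ uniformly in $\Lambda$.

The infrared bound [18] holds for any single-site potential of this kind. It states that the Fourier transform of the correlator of each component is at most $1/\hat k^2$ at every momentum $k\ne0$, where $\hat k^2=\sum_\nu2J_\nu(1-\cos k_\nu)$. Thus

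$$
\frac{\chi_\eta}{|\Lambda|}\ge\frac{\langle B^2\rangle}{4}-\frac1{|\Lambda|}\sum_{k\ne0}\frac1{\hat k^2}.
$$

The last term is independent of $m^2$ and stays bounded as $L\to\infty$ at fixed $N_t$. For sufficiently negative $m^2$ the right side is bounded below by a positive constant, which is long-range order of $B$. ∎
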